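\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Mac}{{\mathcal M}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hilb}{HilbertPolynomial}

\begin{document}
\title{Detecting embedded components\\ with two Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
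\maketitle

\begin{abstract}
Krone and Leykin proved that numerical linear algebra can decide whether a
variety, given by a generic point, is an associated component of a polynomial
ideal. We give a short proof, in which the test is one comparison of two
Hilbert polynomials. We also derive their theorem on the associated primes of a
generic slice from the classical Bertini theorem alone.
\end{abstract}

\section{Introduction}\label{sec:intro}

Numerical algebraic geometry \cite{SW} represents an irreducible variety by its
dimension and by approximate generic points, without finding its equations.
For an ideal $I$ of $R=\bC[x_1,\dots,x_n]$, numerical primary decomposition
\cite{Leykin} seeks such a representation of $\bV(P)$ for each
$P\in\Ass(R/I)$. Its first stage returns a list of \emph{suspect components}.
The embedded components are on this list, but so are \emph{pseudocomponents},
which correspond to no associated prime. One has to tell the two apart.

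\begin{problem}[Main Problem]\label{prob:main}
Let $P\supset I$ be a prime ideal whose generators are unknown. From
\begin{enumerate}
\item a finite set $F$ of nonzero generators of $I$, and
\item the dimension $k$ of $\bV(P)$ and a generic point $y\in\bV(P)$,
\end{enumerate}
decide whether $P\in\Ass(R/I)$.
\end{problem}

The set $F$ is exact, while $y$ is available only through approximations. A
solution may therefore compute ranks and kernels of matrices, but may not
rewrite polynomials as a Gr\"obner basis computation does.

The main result of Krone and Leykin \cite{KL} is a correct and terminating
algorithm for this problem. (We follow their Problem~4.1, the form of the
question that their algorithms settle. They use $k$ to slice, and they also
require generic points on the components that contain $\bV(P)$.) We prove their
result in the following explicit form. Write $F^h\subset S=R[x_0]$ for the
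homogenized generators, and $\HP_K$ for the Hilbert polynomial of $S/K$.

\begin{theorem}\label{thm:main}
In the setting of Problem~\ref{prob:main}, let $\ell_1,\dots,\ell_k,\ell\in S$
be generic linear forms vanishing at $(1,y)$, and put
$K=\ideal{F^h,\ell_1,\dots,\ell_k}$. Then
\[
P\in\Ass(R/I)\quad\Longleftrightarrow\quad
\HP_{K+\ideal{\ell}}(t)\ne\HP_K(t)-\HP_K(t-1).
\]
Algorithm~\ref{alg:test} decides this condition by finitely many rank
computations, and so solves Problem~\ref{prob:main}.
\end{theorem}

For $k=0$ the proof in \cite{KL} interleaves two searches, one for each possible
answer. The first approximates the dual space of a colon ideal. The second
interpolates the saturation of $I$ from sample points; it needs a double
truncation, a membership test with a degree cutoff, and a constructibility
argument for termination. None of these steps occurs below. We keep the idea of
\cite{KL} of asking whether a generic linear form through $y$ is a zerodivisor.
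After homogenizing, one exact sequence answers that question in both
directions.

The case $k>0$ is reduced in \cite{KL} to $k=0$ by a description of the
associated primes of a generic slice \cite[Theorem~4.15]{KL}. Its proof combines
primary decomposition, two $\operatorname{Tor}$ arguments and Bertini's theorem
with a quoted result: generic slices acquire no new embedded components, by the
Generic Principle of \cite{FOV}. We prove the description in full
(Theorem~\ref{thm:slice}) by a direct induction. Beyond the first properties of
associated primes, it uses only Bertini's theorem, which is essentially the
case of a prime ideal. The quoted result becomes a consequence.

A different test, for curves only, appears in \cite{KLelim}. The later papers
\cite{CCHKL,CHL} still refer to \cite{KL} for the general case, and we know of
no intervening simplification.

In \S\ref{sec:prelim} we list the textbook facts we need and compute Hilbert
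polynomials from ranks. The two theorems are proved in \S\ref{sec:test}.
Approximate input is discussed in \S\ref{sec:numerical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Associated primes and generic slices}

All modules are finitely generated over $R$ or $S$. We use these facts from
\cite[Chapter~3]{Eisenbud}.
\begin{itemize}
\item A prime $P$ of $R$ lies in $\Ass M$ if and only if $R/P$ embeds in $M$,
and likewise over $S$. An ideal that is maximal among the annihilators of
nonzero elements of $M$ lies in $\Ass M$.
\item The set $\Ass M$ is finite and contains the minimal primes of the support
of $M$. Its union is the set of zerodivisors on $M$.
\item If $N\subset M$, then $\Ass N\subset\Ass M\subset\Ass N\cup\Ass(M/N)$.
\item If $M$ is graded, each associated prime is the annihilator of a
homogeneous element, and hence is homogeneous.
\end{itemize}

A \emph{slice of codimension $k$} is an ideal
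$L=\ideal{h_1,\dots,h_k}\subset R$ with $\deg h_i\le1$. A statement holds for
\emph{generic} $L$ if it holds on a nonempty Zariski open subset of the space
$\bC^{k(n+1)}$ of tuples $(h_1,\dots,h_k)$. For $k\le n$ this is the same as
holding for the ideal of a generic affine $(n-k)$-plane. We write $\dim P$ for
$\dim R/P$.

\begin{theorem}[Bertini; see {\cite[Part I, \S6]{Jouanolou}}]\label{thm:bertini}
Let $P\subset R$ be prime and let $L$ be a generic slice of codimension $k$. If
$\dim P<k$, then $P+L=R$. Otherwise $P+L$ is a proper ideal of dimension
$\dim P-k$, and it is prime if $\dim P>k$.
\end{theorem}

\subsection{Hilbert polynomials from ranks}

Let $G\subset S$ be a finite set of nonzero forms and $K=\ideal G$. Fix a
monomial order. The \emph{Macaulay matrix} $\Mac_e$ has one column for each
monomial of degree $e$, in decreasing order. Its rows are the coefficient
vectors of the products $x^\alpha g$ of degree $e$ with $g\in G$. Thus its row
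space is $K_e$, and its kernel is the degree $e$ part of the Macaulay dual space
of $K$.

Let $C_e$ be the set of leading monomials of nonzero elements of $K_e$. These
label the pivot columns of $\Mac_e$, that is, the columns that raise the rank of
the submatrix to their left. So ranks determine $C_e$, and
$|C_e|=\rank\Mac_e$. The stopping rule below is that of Krone \cite{Krone},
which \cite{KL} also uses. We include its proof.

\begin{algorithm}\label{alg:hilb} $p=\Hilb(G)$
\begin{algorithmic}
\REQUIRE $G$, a finite set of nonzero forms in $S$.
\ENSURE $p=\HP_{\ideal G}$.
\smallskip\hrule\smallskip
\STATE $d\gets\max(\{1\}\cup\{\deg g\mid g\in G\})$
\WHILE{$C_e\not\subset\ideal{C_d}$ for some $e$ with $d<e\le2d$}
\STATE $d\gets d+1$
\ENDWHILE
\STATE {\bf return}
$p(t)=\sum_{T\subset C_d}(-1)^{|T|}\binom{t-\deg\lcm T+n}{n}$
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness and termination]
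The initial ideal of $K$ is finitely generated. Once $d$ is at least the degree
of each of its generators, $C_e\subset\ideal{C_d}$ for all $e\ge d$, so the loop
ends.

For the final $d$, take a basis $B$ of $K_d$ with leading monomials $C_d$. It
generates the ideal $K_{\ge d}$, because $d\ge\deg g$ for all $g\in G$. The
S-polynomial of two elements of $B$ lies in some $K_e$ with $d<e\le2d$, and so
does its remainder on division by $B$. A nonzero remainder would have its
leading monomial in $C_e\setminus\ideal{C_d}$, which is empty. All these
remainders vanish, so by Buchberger's criterion \cite[Theorem~15.8]{Eisenbud}
the initial ideal of $K_{\ge d}$ is $\ideal{C_d}$. Hence for $t\ge d$ the
dimension of $(S/K)_t$ is the number of monomials of degree $t$ outside
$\ideal{C_d}$. For large $t$ this number is $p(t)$, by inclusion--exclusion.
\end{proof}

The basis $B$ and the S-polynomials occur only in the proof. The algorithm
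itself needs nothing but ranks.

\section{An algorithm to detect embedded components}\label{sec:test}

\subsection{Suspects of dimension $0$}

Here $y\in\bC^n$ is an arbitrary point, with maximal ideal $\fm\subset R$. The
linear forms vanishing at $(1,y)$ generate the prime
\[
\fp=\ideal{x_1-y_1x_0,\dots,x_n-y_nx_0}\subset S,\qquad S/\fp\cong\bC[x_0].
\]
The exact sequence in the next proof is the standard one for a hyperplane
section; see \cite{BS}, and \cite{DH} for a numerical test of the arithmetically
Cohen--Macaulay property based on hyperplane sections. There the hyperplane is
fully generic. Forcing it through $y$ makes the sequence detect that one point.

\begin{proposition}\label{prop:point}
Let $I=\ideal F$ and $K=\ideal{F^h}$. For every linear form $\ell\in\fp_1$
outside a finite union of proper subspaces of $\fp_1$,
\[
\fm\in\Ass(R/I)\quad\Longleftrightarrow\quad
\HP_{K+\ideal\ell}(t)\ne\HP_K(t)-\HP_K(t-1).
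\]
\end{proposition}

\begin{proof}
Put $A=S/K$. Each associated prime of $A$ that does not contain $\fp$ meets
$\fp_1$ in a proper subspace. Take $\ell$ outside these subspaces, and let
$E=\{a\in A\mid\ell a=0\}$. The exact sequence
\[
0\to E_{t-1}\to A_{t-1}\xrightarrow{\ \ell\ }A_t\to(A/\ell A)_t\to0
\]
shows that the two polynomials differ if and only if $\dim_\bC E=\infty$.

An associated prime of $E$ is an associated prime of $A$ containing $\ell$, so
it contains $\fp$. Being homogeneous, it is $\fp$ or $\ideal{x_0,\dots,x_n}$.
If $\fp\notin\Ass A$, then $E$ is supported at most at $\ideal{x_0,\dots,x_n}$
and is finite-dimensional. If $\fp\in\Ass A$, then $A$ contains a copy of
$S/\fp\cong\bC[x_0]$, and this copy lies in $E$. So the polynomials differ if
and only if $\fp\in\Ass A$.

It remains to dehomogenize. Let $\varphi\colon S\to R$ set $x_0=1$. A form $g$
satisfies $\varphi(g)\in I$ if and only if $x_0^ag\in K$ for some $a$. If $g$ is
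a form with $K:g=\fp$, then $\varphi(g)\notin I$ and $\fm\varphi(g)\subset I$,
so $\fm\in\Ass(R/I)$. Conversely, let $I:f=\fm$ and put $g=x_0^af^h$ with $a$
large. The homogeneous ideal $K:g$ contains $\fp$ and contains no power of
$x_0$, so it equals $\fp$.
\end{proof}

\begin{example}
The cyclic $4$-roots ideal, treated by computer in \cite{KL}, can be done by
hand. Its homogenized generators are
\[
u+v,\qquad uv,\qquad x_1x_3v+x_2x_4u,\qquad x_1x_2x_3x_4-x_0^4,
\]
where $u=x_1+x_3$ and $v=x_2+x_4$. With $a=(x_1-x_3)/2$ and $b=(x_2-x_4)/2$,
\[
A\cong\bC[x_0,a,b,u]/\ideal{u^2,\ u(a^2-b^2),\ a^2b^2-x_0^4}.
\]
Here $A/uA$ is the coordinate ring of a plane quartic. Up to a shift, $uA$ is
the coordinate ring of the eight reduced points $(a,b,-a,-b)$ with $a^4=1$,
$b=\pm a$. So $\HP_K(t)=(4t-2)+8$, with first difference $4$. A generic $\ell$
through $y\in\bV(I)$ is a nonzerodivisor on $A/uA$. Hence
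$\HP_{K+\ideal\ell}$ is $4$ plus the number of the eight points at which $\ell$
vanishes. It equals $5$ if $y$ is one of them and $4$ otherwise, so these are
exactly the embedded points.
\end{example}

\subsection{Suspects of positive dimension}

Associated primes can be bounded from both sides by embeddings, and a generic
slice preserves any given embedding. The lower bound comes from
$R/P\hookrightarrow M$. The upper bound comes from the following standard
d\'evissage step; compare \cite[Chapter~10]{Kollar} and the prime extension
filtrations of \cite{DMP}.

\begin{lemma}\label{lem:peel}
Every $R$-module $M\ne0$ has a submodule $N\ne0$ with embeddings
\[
N\hookrightarrow(R/P)^r\qquad\text{and}\qquad M/N\hookrightarrow M^s
\]
for some $P\in\Ass M$ and some $r,s$.
\end{lemma}

\begin{proof}
Let $P=\ideal{p_1,\dots,p_s}$ be maximal among the annihilators of nonzero
elements of $M$. Let $N\neq0$ be the kernel of the map $M\to M^s$,
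$m\mapsto(p_1m,\dots,p_sm)$. By maximality, every nonzero element of $N$ has
annihilator exactly $P$. So $N$ is torsion-free over the domain $R/P$ and embeds
in a finite-dimensional vector space over its fraction field. Clearing the
denominators of the generators of $N$ gives an embedding in $(R/P)^r$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.15]{KL}}]\label{thm:slice}
For an ideal $I\subset R$ and a generic slice $L$ of codimension $k$,
\begin{align*}
\Ass\bigl(R/(I+L)\bigr)={}&\{P+L\mid P\in\Ass(R/I),\ \dim P>k\}\\
&\cup\bigcup_{\substack{P\in\Ass(R/I)\\ \dim P=k}}\Ass\bigl(R/(P+L)\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Write $\overline M=M/LM$. We prove two statements for all $R$-modules, by
induction on the codimension $k$ of $L$.
\begin{itemize}
\item[$(a_k)$] Given $N\hookrightarrow M$, the map $\overline N\to\overline M$
is injective for generic $L$.
\item[$(b_k)$] Given $M$, we have
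$\Ass\overline M=\bigcup_{P\in\Ass M}\Ass\overline{R/P}$ for generic $L$.
\end{itemize}
The theorem follows from $(b_k)$ for $M=R/I$ and Theorem~\ref{thm:bertini}.
Statement $(a_0)$ is trivial. Each step below intersects only finitely many
nonempty open sets of slices.

\smallskip\noindent
\emph{$(a_k)$ implies $(b_k)$.}
For $P\in\Ass M$, the embedding $R/P\hookrightarrow M$ gives
$\overline{R/P}\hookrightarrow\overline M$. This proves ``$\supset$''. For
``$\subset$'' we may assume that $M\ne0$ and, by Noetherian induction, that the
inclusion holds for every proper quotient of $M$. Take $N$ and $P$ from
Lemma~\ref{lem:peel}. By $(a_k)$, the module $\overline N$ embeds in
$(\overline{R/P})^r$, and it embeds in $\overline M$ with quotient
$\overline{M/N}$. Therefore
\[
\Ass\overline M\subset\Ass\overline{R/P}\ \cup\ \Ass\overline{M/N}.
\]
Since $M/N\hookrightarrow M^s$, we have $\Ass(M/N)\subset\Ass M$. The inclusion
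for $M/N$ now gives the inclusion for $M$.

\smallskip\noindent
\emph{$(a_k)$ and $(b_k)$ imply $(a_{k+1})$.}
Given $N\subset M$, let $L+\ideal h$ be a generic slice of codimension $k+1$;
bars still denote reduction modulo $L$. Let $Q\in\Ass\overline{M/N}$. By
$(b_k)$, $Q$ is associated to $R/(P+L)$ for some $P$ in the finite set
$\Ass(M/N)$. By Theorem~\ref{thm:bertini}, $\dim Q=\dim P-k$, while
$\bV(P+L+\ideal h)$ is empty or has smaller dimension. As $Q\supset P+L$, this
forces $h\notin Q$. So $h$ is a nonzerodivisor on $\overline{M/N}$. By $(a_k)$
we may regard $\overline N$ as a submodule of $\overline M$, and then
$hm\in\overline N$ implies $m\in\overline N$. Thus
$\overline N\cap h\overline M=h\overline N$, which says that
$\overline N/h\overline N\to\overline M/h\overline M$ is injective.
\end{proof}

The use of a nonzerodivisor on the cokernel goes back, in this context, to the
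argument of Dao and Anan'in reported in \cite[Lemma~4.12]{KL}. Formula $(b_k)$
is modelled on the one for flat base change \cite[Theorem~23.2]{Matsumura}. For
associated primes in the fibers of arbitrary families, see \cite[\S9.8]{EGA}.

We can now state the test, which is the same in every dimension.

\begin{algorithm}\label{alg:test} $B=\operatorname{IsAssociated}(F,k,y)$
\begin{algorithmic}
\REQUIRE $F$, $k$, $y$ as in Problem~\ref{prob:main}.
\ENSURE $B=(P\in\Ass(R/I))$, a Boolean value.
\smallskip\hrule\smallskip
\STATE $\ell_i\gets\sum_{j=1}^nc_{ij}(x_j-y_jx_0)$ with random $c_{ij}\in\bC$,
for $i=1,\dots,k+1$
\STATE $p\gets\Hilb(F^h\cup\{\ell_1,\dots,\ell_k\})$
\STATE $q\gets\Hilb(F^h\cup\{\ell_1,\dots,\ell_{k+1}\})$
\STATE {\bf return} $\bigl(q(t)\ne p(t)-p(t-1)\bigr)$
\smallskip\hrule\smallskip
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm terminates because Algorithm~\ref{alg:hilb} does. We show that the
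criterion holds when $(y,c)$, where $c=(c_{ij})_{i\le k}$, lies in a dense open
subset of $\bV(P)\times\bC^{k\times n}$ and $\ell=\ell_{k+1}$ then avoids
finitely many proper subspaces. Random choices meet these conditions with
probability $1$.

Put $h_i=\sum_jc_{ij}(x_j-y_j)$ and $L=\ideal{h_1,\dots,h_k}$. A generic slice
of codimension $k$ meets $\bV(P)$, so the map $(y,c)\mapsto(h_1,\dots,h_k)$ has
dense image. Its source is irreducible. Hence on a dense open set of pairs
$(y,c)$ the $h_i$ are nonzero, Theorem~\ref{thm:slice} holds for $L$, and $y$
lies on no $\bV(P')$ with $P'\in\Ass(R/I)$, $\dim P'=k$ and $P'\ne P$.

Let $\fm$ be the maximal ideal of $y$. In Theorem~\ref{thm:slice}, the primes
coming from dimension greater than $k$ are not maximal, and those coming from a
prime $P'$ of dimension $k$ are the ideals of the points of $\bV(P')\cap\bV(L)$.
Since $y\in\bV(L)$, it follows that $\fm\in\Ass(R/(I+L))$ if and only if
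$y\in\bV(P')$ for some $P'\in\Ass(R/I)$ of dimension $k$. By the choice of $y$,
this happens if and only if $P\in\Ass(R/I)$. Now apply
Proposition~\ref{prop:point} to the generators $F\cup\{h_1,\dots,h_k\}$ of
$I+L$.
\end{proof}

\section{Numerical ingredients and conclusion}\label{sec:numerical}

The algorithms of \cite{KL} call two oracles: one samples generic points on
components, and the other computes approximate kernels by discarding small
singular values. Once $y$ is given, Algorithm~\ref{alg:test} needs only the
second, and uses only the dimensions of the kernels.

\begin{remark}
The test is consistent with respect to numerical error in the sense of
\cite[\S5]{KL}. Fix the $c_{ij}$. The run on the exact point $y$ examines
finitely many matrices, whose entries depend continuously on $y$. Choose a
threshold $\delta>0$ below all their nonzero singular values. Singular values
are continuous, so there is an $\varepsilon>0$ with the following property: if
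$y$ is moved by less than $\varepsilon$, the number of singular values above
$\delta$ is the exact rank for each of these matrices. The approximate run then
takes the same steps and returns the same answer.
\end{remark}

As in \cite{KL}, we give no effective values for $\delta$ and $\varepsilon$. We
have not implemented the test and make no claim about its running time. The
gain is in the argument: the staircase computation that forms the first line of
\cite[Algorithm~4.2]{KL}, carried out for two homogeneous ideals, already
decides the problem.

\begin{thebibliography}{99}

\bibitem{BS}
D.~Bayer and M.~Stillman.
A criterion for detecting $m$-regularity.
\emph{Invent. Math.}, 87:1--11, 1987.

\bibitem{CCHKL}
J.~Chen, Y.~Cid-Ruiz, M.~H\"ark\"onen, R.~Krone, and A.~Leykin.
Noetherian operators in Macaulay2.
arXiv:2101.01002.

\bibitem{CHL}
J.~Chen, M.~H\"ark\"onen, and A.~Leykin.
Local dual spaces and primary decomposition.
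arXiv:2401.00597.

\bibitem{DH}
N.~S. Daleo and J.~D. Hauenstein.
Numerically deciding the arithmetically Cohen--Macaulayness of a projective
scheme.
\emph{J. Symbolic Comput.}, 72:128--146, 2016.

\bibitem{DMP}
T.~Duraivel, S.~Mangayarcarassy, and K.~Premkumar.
Prime extension filtration of modules.
\emph{Int. J. Pure Appl. Math.}, 98, 2015.

\bibitem{Eisenbud}
D.~Eisenbud.
\emph{Commutative algebra with a view toward algebraic geometry}.
Graduate Texts in Mathematics 150. Springer, 1995.

\bibitem{FOV}
H.~Flenner, L.~O'Carroll, and W.~Vogel.
\emph{Joins and intersections}.
Springer, 1999.

\bibitem{EGA}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.
\emph{Publ. Math. IH\'ES}, 28, 1966.

\bibitem{Jouanolou}
J.-P. Jouanolou.
\emph{Th\'eor\`emes de Bertini et applications}.
Progress in Mathematics 42. Birkh\"auser, 1983.

\bibitem{Kollar}
J.~Koll\'ar.
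\emph{Families of varieties of general type}.
Cambridge University Press, 2023.

\bibitem{Krone}
R.~Krone.
Numerical algorithms for dual bases of positive-dimensional ideals.
\emph{J. Algebra Appl.}, 12(6):1350018, 2013.

\bibitem{KLelim}
R.~Krone and A.~Leykin.
Eliminating dual spaces.
\emph{J. Symbolic Comput.}, 79:609--622, 2017. arXiv:1503.02038.

\bibitem{KL}
R.~Krone and A.~Leykin.
Numerical algorithms for detecting embedded components.
\emph{J. Symbolic Comput.}, 82:1--18, 2017.
Statement numbers refer to arXiv:1405.7871.

\bibitem{Leykin}
A.~Leykin.
Numerical primary decomposition.
In \emph{ISSAC 2008}, pages 165--172. ACM, 2008.

\bibitem{Matsumura}
H.~Matsumura.
\emph{Commutative ring theory}.
Cambridge University Press, 1986.

\bibitem{SW}
A.~J. Sommese and C.~W. Wampler.
\emph{The numerical solution of systems of polynomials arising in engineering
and science}.
World Scientific, 2005.

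\end{thebibliography}

\end{document}
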